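\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\rad}{rad}

\title{On the largest prime factor of Euclid numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{11A41, 11B83, 11D75, 11J86}
\keywords{Largest prime factor, Euclid numbers, primorials, greatest common
divisors, linear forms in logarithms}

\begin{abstract}
Let $p_n$ be the $n$-th prime and let $P(m)$ be the largest prime factor
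of $m$. We prove that $P(p_1\cdots p_n+1)/p_n$ tends to infinity along a set
of density one. In fact, if $\e(n)\to 0$, then
$$
P(p_1\cdots p_n+1) ~>~ \e(n)\, \frac{p_n\log n}{\log\log n}
$$
for almost all $n$. The bound of Erd\H{o}s and Stewart from 1976 left open
the possibility that this ratio tends to $1$. Under the $abc$ conjecture we
gain a power of $n$. The main step is an upper bound, on average, for the
greatest common divisor of $u-1$ and $v-1$, where $u$ and $v$ are products of
consecutive primes.
\end{abstract}

\maketitle

\section{Introduction and Statements of Results}

In what follows, $q$ denotes a prime, $\nu_q$ the $q$-adic valuation, $p_n$
the $n$-th prime and $\pi(y)$ the number of primes up to $y$. We write $P(m)$
for the largest prime factor of an integer $m$, and put $P(m)=1$ if
$|m|\le 1$. A statement is said to hold for almost all $n$ if it fails for
only $o(N)$ natural numbers $n\le N$ as $N\to\infty$.

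Euclid's proof of the infinitude of primes shows that
$$
P(p_1p_2\cdots p_n+1) ~>~ p_n .
$$
How much larger than $p_n$ must this prime be? In 1976, Erd\H{o}s and Stewart
\cite{ES} proved that, for an absolute constant $c>0$ and infinitely many $n$,
\begin{equation}\label{ESbound}
P(p_1\cdots p_n+1) ~>~ p_{n+k}
\qquad\text{with}\qquad k>\frac{c\log n}{\log\log n}.
\end{equation}
We know of no later improvement. Since $p_{n+k}\sim p_n$ when $k=o(n)$, the
bound \eqref{ESbound} does not decide whether
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\frac{P(p_1\cdots p_n+1)}{p_n}
\end{equation}
is larger than $1$. For the related sequence $n!+1$, Erd\H{o}s and Stewart
showed that $\limsup P(n!+1)/n>2$. The constant was raised to $5/2$ by Luca
and Shparlinski \cite{LS}, to $11/2$ by Stewart \cite{St} and to $1+9\log 2$
by Lai \cite{La}.

We show that \eqref{limsup} is infinite, and that large values of the ratio
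are the rule.

\begin{thm}\label{main}
Let $b$ be a non-zero integer and let $\e(n)\to 0$ as $n\to\infty$. Then
$$
P(p_1\cdots p_n+b) ~>~ \e(n)\,\frac{p_n\log n}{\log\log n}
$$
for almost all $n$. In particular, $P(p_1\cdots p_n+b)/p_n$ tends to infinity
along a set of density one.
\end{thm}

The proof uses only that the primes are pairwise coprime and grow at most
polynomially. So let $A\ge 1$, and let $a_1,a_2,\ldots$ be pairwise coprime
integers with $2\le a_n\le (n+1)^A$. For a fixed non-zero integer $b$, set
\begin{equation}\label{En}
E_n ~=~ a_1a_2\cdots a_n+b .
\end{equation}
Theorem~\ref{main} is a consequence of the following estimate.

\begin{thm}\label{count}
Let $E_n$ be as in \eqref{En}. If $N$ is sufficiently large in terms of $A$
and $b$, then for every $y\ge N$ we have
$$
\#\{n\le N : P(E_n)\le y\} ~\le~ 220\,\pi(y)\,\frac{\log\log N}{\log N}.
$$
\end{thm}

It also bounds the exceptional set for a fixed multiple of $p_n$.

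\begin{cor}\label{fixedK}
Let $b$ be a non-zero integer and let $K\ge 1$. Then for all large $N$,
$$
\#\{n\le N : P(p_1\cdots p_n+b)\le Kp_n\} ~\ll_{K}~ \frac{N\log\log N}{\log N}.
$$
\end{cor}

Next we turn to conditional bounds. Applied directly to two consecutive
Euclid numbers, the $abc$ conjecture shows that \eqref{limsup} is at least
$2$. Together with our method, it gives a power of $n$.

\begin{thm}\label{abc}
Assume the $abc$ conjecture. Let $E_n$ be as in \eqref{En} and let $\e>0$.
Then
$$
P(E_n) ~>~ n^{18/17-\e}
$$
for almost all $n$.
\end{thm}

Without any hypothesis, we can also count the primes that Euclid's
construction produces.

\begin{thm}\label{omega}
Let $E_n$ be as in \eqref{En}. The product of the non-zero terms among
$E_1,\ldots,E_N$ has at least $(1/2-o(1))N$ distinct prime factors as
$N\to\infty$.
\end{thm}

These results rest on the following bound for greatest common divisors.

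\begin{thm}\label{gcd}
Let $H\ge 2$, let $a_1,\ldots,a_H\ge 2$ be pairwise coprime integers and put
$\ell=\log\max_m a_m$. For a triple of integers $\bt=(i,j,k)$ with
$0\le i<j<k\le H$, set
$$
D_{\bt} ~=~ \gcd\,(a_{i+1}\cdots a_j-1,\ a_{i+1}\cdots a_k-1).
$$
Then for every set $\cT$ of such triples,
$$
\log\lcm\{D_{\bt} : \bt\in\cT\} ~\ll~ H\,|\cT|^{17/18}\,\ell^{8},
$$
with an absolute implied constant.
\end{thm}

\begin{rmk}
The trivial bound in Theorem~\ref{gcd} is $H|\cT|\ell$. Coprimality cannot be
dropped: if every $a_m$ equals $2$ and $\cT$ consists of the triples
$(0,j,2j)$, then $D_{\bt}=2^j-1$ and the left hand side is $\gg H^2$.
Bugeaud, Corvaja and Zannier \cite{BCZ} and Corvaja and Zannier \cite{CZ}
obtained strong bounds for $\gcd(u-1,v-1)$ when $u$ and $v$ are
multiplicatively independent and composed of primes from a fixed finite set.
Those bounds do not apply here, because the set of primes varies.
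\end{rmk}

The outline of the proof of Theorem~\ref{count} is classical. As in
Chebyshev's method, we compare the size of a product of terms with the
contributions of the individual primes. Following Erd\H{o}s \cite{Er}, we set
aside for each prime the terms in which it occurs to the highest powers. We
treat those terms by linear forms in logarithms, as Ramachandra, Shorey and
Tijdeman \cite{RST} did for consecutive integers.

The difficulty lies in the remaining contributions. A common divisor of $E_n$
and $E_m$, where $n<m$, divides $b(a_{n+1}\cdots a_m-1)$. The analogous fact
for factorials is the basis of \cite{La, LS, St}. Used one prime at a time, it
loses too much as soon as more than about $N/\log N$ primes divide
$E_1,\ldots,E_N$, whereas we must allow more than $N$ primes.
Theorem~\ref{gcd} treats all the primes at once, by means of an auxiliary
polynomial in two variables. The non-vanishing that this requires comes from a
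gap principle in the spirit of Mumford \cite{Mu}. There we use the familiar
device of intersecting a curve in a torus with a translate of itself
(compare \cite{BZ}).

\begin{rmk}
We obtain no bound that holds for every large $n$, and we expect the true size
of $P(E_n)$ to be far larger than the bounds above.
\end{rmk}

\section{Preliminaries}

All implied constants in this section and the next are absolute.

\subsection{Heights of points and polynomials}
For a positive rational number $u/v$ in lowest terms, let
$h(u/v)=\log\max\{u,v\}$. Let $\Gamma=\Q_{>0}^2$, regarded as a group under
coordinatewise multiplication, with identity $\one=(1,1)$. For
$Z=(z_1,z_2)\in\Gamma$, put $h(Z)=\max\{h(z_1),h(z_2)\}$.

For an integer $L\ge 2$, let $\cP_L$ be the set of non-zero polynomials in
$\Q[X,Y]$ of degree at most $2L$ in each variable. Given $F\in\cP_L$ and
$Z\in\Gamma$, let $F_Z$ be a rational multiple of $F(z_1X,z_2Y)$ with coprime
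integer coefficients. We write $h_Z(F)$ for the logarithm of the largest
absolute value of a coefficient of $F_Z$. Thus $h_{\one}(F)$ is the usual
height of $F$.

\begin{lem}\label{heights}
Let $F,G\in\cP_L$ and $Z,W\in\Gamma$.
\begin{itemize}
\item[(a)] We have $h_W(F)\le h_Z(F)+4L\,h(W/Z)$.
\item[(b)] If $G$ divides $F$, then $h_Z(G)\le h_Z(F)+O(L)$.
\item[(c)] If $F$ and $G$ are coprime and $F(W)=G(W)=0$, then
$$
h(W/Z) ~\ll~ L\,\bigl(h_Z(F)+h_Z(G)+L\bigr).
$$
\end{itemize}
\end{lem}

\begin{proof}
Write $W/Z=(u_1/v_1,u_2/v_2)$ in lowest terms. The polynomial
$$
(v_1v_2)^{2L}F_Z(u_1X/v_1,\,u_2Y/v_2)
$$
has integer coefficients and is proportional to $F_W$. This gives (a).

In (b), $G_Z$ divides $F_Z$ in $\Z[X,Y]$ by Gauss's lemma, and the claim is
Gelfond's inequality \cite[Lemma 1.6.11]{BG}.

In (c), the point $W/Z$ is a common zero of the coprime polynomials $F_Z$ and
$G_Z$. So at least one of them involves $Y$, and their resultant with respect
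to $Y$ is a non-zero polynomial $R\in\Z[X]$ with $R(u_1/v_1)=0$. By the
Sylvester determinant, the coefficients of $R$ have absolute value at most
$$
\bigl((2L+1)^4\, e^{h_Z(F)+h_Z(G)}\bigr)^{2L}.
$$
Each of $u_1$ and $v_1$ divides a non-zero coefficient of $R$. This bounds
$h(u_1/v_1)$, and the second coordinate is treated in the same way.
\end{proof}

\begin{lem}\label{siegel}
Let $\eta\ge 1$, and let $Z,W_1,\ldots,W_{L^2}\in\Gamma$ satisfy
$h(W_m/Z)\le\eta$ for all $m$. Then some $F\in\cP_L$ with $h_Z(F)\ll L\eta$
vanishes at every $W_m$.
\end{lem}

\begin{proof}
After clearing denominators, vanishing at the points $W_m/Z$ amounts to $L^2$
linear equations in the $(2L+1)^2$ coefficients of $F_Z$. These equations have
integer coefficients of absolute value at most $e^{4L\eta}$. By Siegel's lemma
\cite[Lemma 2.9.1]{BG}, they have a non-zero integer solution bounded by
$(2L+1)^2e^{4L\eta}$.
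\end{proof}

\subsection{Linear forms in logarithms and the $abc$ conjecture}
We need the rational case of a theorem of Matveev \cite{Ma}, in the form given
in \cite[Theorem 9.4]{BMS}.

\begin{thm}\label{matveev}
Let $\alpha_1,\ldots,\alpha_r$ be positive rational numbers and let
$h_m\ge\max\{h(\alpha_m),1\}$ for $1\le m\le r$. Let $e_1,\ldots,e_r$ be
integers of absolute value at most $U$. If
$\alpha_1^{e_1}\cdots\alpha_r^{e_r}\ne 1$, then
$$
\log|\alpha_1^{e_1}\cdots\alpha_r^{e_r}-1|
~>~ -1.4\cdot 30^{r+3}\,r^{4.5}\,(1+\log U)\,h_1\cdots h_r .
$$
\end{thm}

Let $\rad(m)$ be the product of the primes dividing $m$. In
Theorem~\ref{abc} we use only the following weak form of the $abc$ conjecture:
there is a constant $\kappa$ such that
\begin{equation}\label{weakabc}
\log\max\{|u|,|v|,|w|\} ~\le~ \kappa\log\rad(uvw)
\end{equation}
for all coprime non-zero integers $u,v,w$ with $u+v+w=0$.

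\subsection{Separated subsets of a set of lattice points}
Distances and diameters in $\Z^3$ refer to the maximum norm.

\begin{lem}\label{cluster}
Let $t,H\ge 2$ be integers and let $\lambda\ge 1$. Suppose that
$\cU\subseteq\{0,\ldots,H\}^3$ has at least $(11\lambda)^3t\,(2\log H+2)$
elements. Then there are $g\ge 1$ and subsets $T,T'$ of $\cU$, each with $t$
elements and diameter at most $g$, whose distance from each other is at least
$\lambda g$.
\end{lem}

\begin{proof}
Among the subsets of $\cU$ with $t$ elements, choose $T_1$ with the least
diameter $g_1$. Delete from $\cU$ all points within distance $2\lambda g_1$ of
$T_1$. These points lie in a cube of side $(4\lambda+1)g_1$, which can be
covered by at most $(11\lambda)^3$ cubes of side $g_1/2$. By the minimality of
$g_1$, each small cube contains fewer than $t$ points of $\cU$. So at most
$(11\lambda)^3t$ points have been deleted.

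Repeat this step with the points that remain. We obtain sets $T_1,\ldots,T_r$,
where $r=\lfloor\log H/\log 2\rfloor+2$, with diameters
$1\le g_1\le\cdots\le g_r\le H$. As $2^{r-1}>H$, there is an $m$ with
$g_{m+1}\le 2g_m$. Take $T=T_m$, $T'=T_{m+1}$ and $g=2g_m$.
\end{proof}

\section{Common divisors of shifted products}

Let $H$, $a_1,\ldots,a_H$ and $\ell$ be as in Theorem~\ref{gcd}. The $a_m$ are
distinct, so $\ell\ge\log(H+1)>1$. By a triple we always mean
$\bt=(i,j,k)$ with $0\le i<j<k\le H$, and we call $k-i$ its span. To $\bt$ we
attach the point
$$
Z_{\bt} ~=~ (a_{i+1}\cdots a_j,\ a_{i+1}\cdots a_k) ~\in~\Gamma .
$$
Distinct triples give distinct points. We have
$Z_{\bt}\equiv\one \pmod{D_{\bt}}$ and
\begin{equation}\label{span}
(k-i)\log 2 ~\le~ h(Z_{\bt}) ~\le~ (k-i)\ell,
\qquad \log D_{\bt} ~\le~ (k-i)\ell .
\end{equation}
We begin by comparing heights with distances.

\begin{lem}\label{distance}
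Let $\bt$ and $\bt'$ be triples at distance $d$. Then
$h(Z_{\bt'}/Z_{\bt})\le 2d\ell$. If the span of $\bt$ is at least $d$, then
also $h(Z_{\bt'}/Z_{\bt})\ge d/6$.
\end{lem}

\begin{proof}
For $z=\prod a_m^{e_m}$, put $\|z\|=\sum|e_m|$. By coprimality, the product of
the numerator and the denominator of $z$ is at least $2^{\|z\|}$. Hence
$\|z\|/3\le h(z)\le\ell\|z\|$.

Write $\bt=(i,j,k)$, $\bt'=(i',j',k')$ and $Z_{\bt'}/Z_{\bt}=(z_1,z_2)$. Both
$\|z_1\|$ and $\|z_2\|$ are at most $2d$, which gives the upper bound. If
$k-i\ge d$, then $\max\{i,i'\}\le\min\{k,k'\}$, and so
$\|z_2\|=|i-i'|+|k-k'|$. Also $\|z_1\|\ge|j-j'|-|i-i'|$. Therefore
$d\le\|z_1\|+\|z_2\|\le 6\,h(Z_{\bt'}/Z_{\bt})$.
\end{proof}

Fix an integer $L\ge 2$. For a set of $L^2$ triples, the next lemma saves a
factor $L$ over the trivial bound, unless a certain curve passes through
$\one$.

\begin{lem}\label{dichotomy}
There is an absolute constant $c_1$ with the following property. If $T$ is a
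set of $L^2$ triples with diameter $g$, then at least one of the following
holds.
\begin{itemize}
\item[(i)] We have $\log\lcm\{D_{\bt}:\bt\in T\}\le c_1LH\ell$.
\item[(ii)] Some irreducible $G\in\cP_L$ vanishes at $\one$ and at two or more
of the points $Z_{\bt}$, $\bt\in T$, and satisfies $h_{Z_{\bt}}(G)\ll Lg\ell$
for every $\bt\in T$.
\end{itemize}
\end{lem}

\begin{proof}
Note that $1\le g\le H$. By Lemmas \ref{siegel} and \ref{distance}, there is
an $F\in\cP_L$ which vanishes at all the points $Z_{\bt}$, $\bt\in T$, and has
$h_{Z}(F)\ll Lg\ell$ for one of these points $Z$. By Lemma~\ref{heights}(a)
and (b), every divisor $G$ of $F$ satisfies
\begin{equation}\label{divisors}
h_{Z_{\bt}}(G) ~\ll~ Lg\ell \qquad\text{for all } \bt\in T.
\end{equation}

Suppose that (ii) fails. Let $F_1$ be the product of the irreducible factors
of $F$ that do not vanish at $\one$, scaled to have coprime integer
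coefficients. There are at most $4L$ other irreducible factors, and each of
them vanishes at no more than one of the points $Z_{\bt}$. So
$F_1(Z_{\bt})=0$ for all but at most $4L$ triples $\bt\in T$.

If $F_1(Z_{\bt})=0$, then $D_{\bt}$ divides the non-zero integer $F_1(\one)$,
because $Z_{\bt}\equiv\one\pmod{D_{\bt}}$. From \eqref{span},
\eqref{divisors} and Lemma~\ref{heights}(a), we get
$h_{\one}(F_1)\ll LH\ell$. Hence
$$
\log\lcm\{D_{\bt}:\bt\in T\} ~\le~ \log|F_1(\one)|+4LH\ell ~\ll~ LH\ell .
\qedhere
$$
\end{proof}

We call a set of $L^2$ triples \emph{good} if it satisfies (i). The following
lemma is the gap principle.

\begin{lem}\label{gap}
There is an absolute constant $c_2\ge 1$ such that the following holds with
$\lambda=c_2L^2\ell$. Let $T$ and $T'$ be sets of $L^2$ triples, each of
diameter at most $g$, at distance at least $\lambda g$ from each other.
Suppose that the span of every triple in $T$ is at least $\lambda$ times the
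diameter of $T\cup T'$. Then $T$ or $T'$ is good.
\end{lem}

\begin{proof}
Suppose that neither set is good. Let $G$ and $G'$ be the irreducible
polynomials that Lemma~\ref{dichotomy}(ii) provides for $T$ and $T'$. Choose
distinct $\bu,\bv\in T'$ with $G'(Z_{\bu})=G'(Z_{\bv})=0$. Fix $\bt\in T$,
put $Z=Z_{\bt}$ and let $d$ be the distance from $\bt$ to $\bu$. Then
$d\ge\lambda g$, and the span of $\bt$ is at least $\lambda d$. By Lemmas
\ref{heights}(a) and \ref{distance},
$$
h_Z(G) ~\ll~ Lg\ell, \qquad h_Z(G') ~\ll~ Ld\ell .
$$

We first show that $G$ and $G'$ are proportional. Otherwise they are coprime.
Both vanish at $\one$, so \eqref{span} and Lemma~\ref{heights}(c) give
$$
\lambda d\log 2 ~\le~ h(Z) ~=~ h(\one/Z) ~\ll~ L^2d\ell .
$$
This is false if $c_2$ is large enough. Thus $G$ vanishes at $Z_{\bu}$ and at
$Z_{\bv}$.

Now put $\tau=(\tau_1,\tau_2)=Z_{\bv}/Z_{\bu}$ and
$G^{\tau}(X,Y)=G(\tau_1X,\tau_2Y)$. We have $\tau\ne\one$ and
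$h(\tau)\le 2g\ell$. The polynomial $G^{\tau}$ is irreducible, it vanishes at
$Z_{\bu}$, and
$$
h_Z(G^{\tau}) ~=~ h_{\tau Z}(G) ~\ll~ Lg\ell .
$$
If $G$ and $G^{\tau}$ were coprime, then Lemmas \ref{distance} and
\ref{heights}(c) would give
$$
\lambda g/6 ~\le~ d/6 ~\le~ h(Z_{\bu}/Z) ~\ll~ L^2g\ell ,
$$
which is again false for large $c_2$. Hence $G^{\tau}$ is proportional to $G$.

This means that all the monomials occurring in $G$ take the same value at
$\tau$. So their exponents lie in a single coset of the group
$$
\Lambda ~=~ \{(m_1,m_2)\in\Z^2 : \tau_1^{m_1}\tau_2^{m_2}=1\}.
$$
Since $\tau\ne\one$ has positive coordinates, $\Lambda$ has rank at most one.
Since $G(\one)=0$, the polynomial $G$ is not a monomial. Therefore $\Lambda$
is generated by a non-zero vector $(e_1,e_2)$, and $G$ is a monomial times
$\phi(X^{e_1}Y^{e_2})$ for a polynomial $\phi$ with $\phi(1)=0$. In the ring
$\Q[X^{\pm1},Y^{\pm1}]$, the irreducible element $G$ is thus divisible by the
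non-unit $X^{e_1}Y^{e_2}-1$, and so the two are associates.

It follows that $X^{e_1}Y^{e_2}$ takes the value $1$ at $Z_{\bu}$. Writing
$\bu=(i,j,k)$, we get
$$
(a_{i+1}\cdots a_j)^{e_1+e_2}\,(a_{j+1}\cdots a_k)^{e_2} ~=~ 1 .
$$
The two products are coprime and exceed $1$. Hence $e_1=e_2=0$, a
contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{gcd}}
We may assume that $\cT$ is not empty. Take
$L=\lceil|\cT|^{1/18}\rceil+1$ and let $\lambda$ be as in Lemma~\ref{gap}. The
logarithm of the least common multiple is subadditive, so we may partition
$\cT$ and estimate the parts separately. By \eqref{span}, the triples of span
at most $H/L$ contribute at most $|\cT|H\ell/L$.

Cover $[0,H]^3$ by $O(L^3\lambda^3)$ cubes of side $H/(L\lambda)$, and assign
each triple of $\cT$ of span larger than $H/L$ to one cube containing it. Let
$\cU$ be the set of triples assigned to a given cube. The span of each of them
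is at least $\lambda$ times the diameter of $\cU$. If
$$
|\cU| ~\ge~ (11\lambda)^3L^2(2\log H+2),
$$
then $\cU$ contains a good set, by Lemma~\ref{cluster} with $t=L^2$ and
Lemma~\ref{gap}. We remove this good set and repeat, until only
$O(L^2\lambda^3\ell)$ triples are left in the cube.

Over all the cubes, we remove at most $|\cT|/L^2$ good sets, and each
contributes at most $c_1LH\ell$. The number of triples left over is
$\ll L^5\lambda^6\ell\ll L^{17}\ell^7$, and each contributes at most $H\ell$.
Altogether,
$$
\log\lcm\{D_{\bt}:\bt\in\cT\}
~\ll~ \frac{|\cT|H\ell}{L}+L^{17}H\ell^{8}
~\ll~ H\,|\cT|^{17/18}\,\ell^{8}.
$$
This proves Theorem~\ref{gcd}.

\section{Prime factors of $E_n$}

Let $E_n$ be as in \eqref{En}. From here on, implied constants may depend on
$A$ and $b$, and $N$ is sufficiently large in terms of them. Put
$$
\cL=\log N, \qquad I=\{n\in\Z : N/\cL^2<n\le N\}.
$$
For $n\in I$, the number $E_n$ is positive and
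\begin{equation}\label{size}
N/\cL^2 ~\ll~ \log E_n ~\ll~ N\cL .
\end{equation}
For $n<m$ we have the identity
\begin{equation}\label{identity}
BE_n-E_m ~=~ b(B-1), \qquad\text{where } B=a_{n+1}\cdots a_m .
\end{equation}
Our first lemma says that, on average, a prime contributes very little outside
the two terms in which it occurs to the highest powers.

\begin{lem}\label{top}
Let $S$ be a set of $s\ge 1$ primes. There are subsets $S_n\subseteq S$, for
$n\in I$, such that the integers
$$
w_n ~=~ \prod_{q\in S\setminus S_n} q^{\nu_q(E_n)}
$$
and the sets $S_n$ satisfy
$$
\sum_{n\in I}\log w_n ~\ll~ N s^{17/18}\cL^{9}
\qquad\text{and}\qquad
\sum_{n\in I}|S_n| ~\le~ 2s .
$$
\end{lem}

\begin{proof}
For each $q\in S$, choose two indices $n\in I$ at which $\nu_q(E_n)$ is
largest, breaking ties arbitrarily, and put $q$ into these two sets $S_n$. The
second inequality is then clear.

For $J\subseteq I$, list the numbers $\nu_q(E_n)$, $n\in J$, in non-increasing
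order. Let $\mu_q(J)$ be the third entry and let $\sigma_q(J)$ be the sum of
all the entries from the third on. Both are zero if $|J|\le 2$. Thus
$$
\sum_{n\in I}\log w_n ~=~ \sum_{q\in S}\sigma_q(I)\log q .
$$
If $J$ is the disjoint union of $J'$ and $J''$, then
\begin{equation}\label{merge}
\sigma_q(J) ~\le~ \sigma_q(J')+\sigma_q(J'')+2\mu_q(J).
\end{equation}
Indeed, $\sigma_q(J')+\sigma_q(J'')$ omits at most four entries. These include
the first two entries for $J$, and the others are at most $\mu_q(J)$.

Now halve the interval $I$ repeatedly, as evenly as possible, until all the
pieces have at most two elements. Let $\mathcal J$ be the family of intervals
that are halved in this process. There are $O(\cL)$ rounds, so
$\sum_{J\in\mathcal J}|J|\ll N\cL$. By \eqref{merge},
\begin{equation}\label{tree}
\sum_{n\in I}\log w_n ~\le~ 2\sum_{J\in\mathcal J}\ \sum_{q\in S}\mu_q(J)\log q .
\end{equation}

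Fix $J\in\mathcal J$. For each $q\in S$, there are $i<j<k$ in $J$ such that
$q^{\mu_q(J)}$ divides $E_i$, $E_j$ and $E_k$. By \eqref{identity}, it also
divides
$$
b\,\gcd\,(a_{i+1}\cdots a_j-1,\ a_{i+1}\cdots a_k-1).
$$
At most $s$ triples arise in this way. After shifting the indices, we apply
Theorem~\ref{gcd} to them, with $H=|J|-1$ and $\ell\ll\cL$. This gives
$$
\sum_{q\in S}\mu_q(J)\log q ~\ll~ |J|\,s^{17/18}\cL^{8}.
$$
Inserting this in \eqref{tree} proves the lemma.
\end{proof}

\begin{lem}\label{pair}
Let $y\ge 2$ and $s=\pi(y)$. Let $S_n$ and $w_n$ be given by Lemma~\ref{top}
for the set $S$ of all primes up to $y$. Suppose that the number $M$ of
indices $n\in I$ with $P(E_n)\le y$ is at least $N/\cL^2$. Then there are two
such indices $n<m$ with
$$
m-n ~\le~ 6\cL^2, \qquad |S_n|+|S_m| ~\le~ \frac{12s}{M},
\qquad \log(w_nw_m) ~\ll~ s^{17/18}\cL^{11}.
$$
\end{lem}

\begin{proof}
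Let $V=\sum_{n\in I}\log w_n$. At most $M/3$ indices have $|S_n|>6s/M$, and at
most $M/3$ have $\log w_n>3V/M$. So at least $M/3$ of our $M$ indices have
neither property. Two of these differ by at most
$N/(M/3-1)\le 6N/M\le 6\cL^2$. Finally, $V/M\ll s^{17/18}\cL^{11}$ by
Lemma~\ref{top}.
\end{proof}

\subsection{Proof of Theorem~\ref{count}}
Let $s=\pi(y)$ and let $M$ be as in Lemma~\ref{pair}. Since
$s\ge\pi(N)\gg N/\cL$, we have $N/\cL^2\le s\log\cL/\cL$ for large $N$. It is
therefore enough to rule out the inequality
\begin{equation}\label{many}
M ~>~ 219\,\frac{s\log\cL}{\cL}.
\end{equation}
Assume \eqref{many}. Then $M\ge N/\cL^2$. As $M\le N$, we also have
$s\le N\cL$, and hence $\log y\le 2\cL$.

Take $n<m$ from Lemma~\ref{pair} and let $B=a_{n+1}\cdots a_m$, so that
$\log B\ll\cL^3$. Neither $E_n$ nor $E_m$ has a prime factor larger than $y$.
Therefore
$$
\frac{E_m}{BE_n} ~=~ \rho\prod_{q\in S_n\cup S_m}q^{e_q},
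\qquad \rho=\frac{w_m}{Bw_n},
$$
where the $e_q$ are integers, with $|e_q|\ll N\cL$ by \eqref{size}. Put
$r=|S_n\cup S_m|$. Lemma~\ref{pair} and \eqref{many} give
$$
r ~\le~ \frac{12}{219}\cdot\frac{\cL}{\log\cL},
\qquad h(\rho) ~\ll~ N^{17/18}\cL^{12}.
$$
On the other hand, \eqref{identity} shows that
$$
0 ~<~ \left|\frac{E_m}{BE_n}-1\right| ~=~ \frac{|b|(B-1)}{BE_n}
~<~ \frac{|b|}{E_n}.
$$
We apply Theorem~\ref{matveev} to the $r+1$ numbers $\rho$ and
$q\in S_n\cup S_m$. Using \eqref{size}, we find
$$
\frac{N}{\cL^2} ~\ll~ (60\cL)^{r}\,(r+1)^{4.5}\,N^{17/18}\cL^{13}
~\le~ N^{\frac{12}{219}+\frac{17}{18}+o(1)}.
$$
Since $12/219<1/18$, this is impossible for large $N$. Thus \eqref{many} is
false, and Theorem~\ref{count} follows.

\subsection{Proofs of Theorem~\ref{main} and Corollary~\ref{fixedK}}
We take $a_n=p_n$. Fix $\delta>0$ and put $y=\delta p_N\cL/\log\cL$. By the
prime number theorem, $y\ge N$ for large $N$ and
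$\pi(y)\sim\delta N\cL/\log\cL$. Apart from a bounded number of values of
$n$, every $n\le N$ satisfies
$$
\e(n)\,\frac{p_n\log n}{\log\log n} ~\le~ y .
$$
By Theorem~\ref{count}, the inequality in Theorem~\ref{main} therefore fails
for at most $(220\delta+o(1))N$ integers $n\le N$. As $\delta$ is arbitrary,
it holds for almost all $n$. The last assertion of Theorem~\ref{main} follows
on taking $\e(n)=1/\log\log n$.

For Corollary~\ref{fixedK}, apply Theorem~\ref{count} with $y=Kp_N$ and note
that $\pi(y)\sim KN$.

\subsection{Proof of Theorem~\ref{abc}}
We may assume that $\e<1/17$. Put $y=N^{18/17-\e}$ and suppose that
$M\ge N/\cL^2$, in the notation of Lemma~\ref{pair}. Let $n<m$ be given by
that lemma, and put $B=a_{n+1}\cdots a_m$ and $r=|S_n\cup S_m|$. Since
$s\le y$, we have
$$
r ~\le~ 12N^{1/17}\cL^2, \qquad \log B ~\ll~\cL^3, \qquad
\log(w_nw_m) ~\ll~ N^{1-17\e/18}\cL^{11}.
$$
The greatest common divisor of the three terms in \eqref{identity} is at most
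$|b|B$. The radical of their product is at most $|b|B^2w_nw_my^{r}$. Dividing
by the common divisor and applying \eqref{weakabc}, we obtain
$$
\log\frac{E_n}{|b|} ~\le~ \kappa\log\bigl(|b|B^2w_nw_my^{r}\bigr)
~\ll~ N^{1-17\e/18}\cL^{11}.
$$
This contradicts \eqref{size} once $N$ is large in terms of $\e$. Hence at
most $2N/\cL^2$ integers $n\le N$ satisfy $P(E_n)\le N^{18/17-\e}$, which
proves Theorem~\ref{abc}.

\subsection{Proof of Theorem~\ref{omega}}
Let $S$ be the set of primes dividing $\prod_{n\in I}E_n$. We may assume that
$s=|S|\le N$. Apply Lemma~\ref{top}. If $S_n$ is empty, then $w_n=E_n$. By
\eqref{size}, this happens for only $O(N^{17/18}\cL^{11})$ indices $n\in I$.
Consequently
$$
2s ~\ge~ \sum_{n\in I}|S_n| ~\ge~ |I|-O(N^{17/18}\cL^{11}) ~=~ (1-o(1))N,
$$
as required.

\end{document}
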